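\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dg}{\Delta_\gamma}
\newcommand{\FC}{\mathcal{FC}_b^\infty}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Symmetry for the Ornstein-Uhlenbeck operator]{A short proof of one-dimensional symmetry for the Ornstein-Uhlenbeck operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cesaroni, Novaga and Valdinoci proved an analogue of De Giorgi's conjecture for the equation $\Delta u-\langle x,\nabla u\rangle+f(u)=0$: bounded monotone solutions are one-dimensional, in $\R^n$ for every $n$ and also in the Wiener space. We give a short proof, the same in finite and infinite dimensions, which rests on Mehler's formula and on the triangle inequality. It uses no second derivatives of the solution. It also applies to discontinuous weak solutions, and so answers a question of those authors.
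\end{abstract}

\maketitle

\section{Introduction}

In 1978 De Giorgi \cite{DG} conjectured that, for $n\le 8$, a bounded solution of $\Delta u=u^3-u$ in $\R^n$ with a positive directional derivative is a function of a single variable. The cases $n=2$ and $n=3$ are due to Ghoussoub and Gui \cite{GG} and to Ambrosio and Cabr\'e \cite{AC}. Savin \cite{S} treated $n\le 8$ for solutions with limits $\pm1$ in the direction of monotonicity, and a proof without this hypothesis has been announced in \cite{O}. For $n\ge9$ the statement fails, as shown by del Pino, Kowalczyk and Wei \cite{DKW}.

This note concerns the equation
\begin{equation}\label{ou}
\Delta u-\langle x,\nabla u\rangle+f(u)=0,
\end{equation}
which arises when the Lebesgue measure in the Allen-Cahn energy is replaced by the standard Gaussian measure. Cesaroni, Novaga and Valdinoci found that here the dimension plays no role.

\begin{theorem}[{\cite[Theorem 1.1]{CNV}}]\label{finite}
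Let $f:\R\to\R$ be locally Lipschitz, and let $u\in C^2(\R^n)\cap L^\infty(\R^n)$ solve \eqref{ou}. If $\langle\nabla u,w\rangle>0$ in $\R^n$ for some $w\in\R^n$, then $u(x)=U(\langle\omega,x\rangle)$ for all $x\in\R^n$, with suitable $U:\R\to\R$ and $\omega\in\R^n$.
\end{theorem}

They also treated an abstract Wiener space $(X,\gamma,H)$, where the equation reads
\begin{equation}\label{PDE}
\Dg u+f(u)=0
\end{equation}
(see Section \ref{notation} for the definitions). We prove their result in the following form.

\begin{theorem}\label{main}
Let $f:\R\to\R$ be locally Lipschitz, and let $u\in C(X)\cap L^\infty(X)$ be a weak solution of \eqref{PDE}. Suppose that, for some $w\in H$,
\begin{equation}\label{mono}
[\nabla u,w]\ge0\quad\text{a.e.}\qquad\text{and}\qquad[\nabla u,w]\not\equiv0.
\end{equation}
Then there are $U:\R\to\R$ and $\omega\in X^*$ such that $u(x)=U(\langle\omega,x\rangle)$ for all $x\in X$.
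\end{theorem}

This contains \cite[Theorem 1.2]{CNV}, where it is also assumed that $\nabla u$ and all the derivatives $\partial_i\partial_ju$ are continuous, and that $[\nabla u,w]$ has a positive infimum on each ball. (The sign in front of $f$ is immaterial.) The continuity of $u$ serves only to obtain a continuous functional $\omega$. In Section \ref{disc} we remove it, which answers the question at the end of \cite[Section 3]{CNV}.

The proof in \cite{CNV} starts from the $W^{2,2}$ regularity of $u$. It derives a stability inequality, then a geometric Poincar\'e inequality of Sternberg-Zumbrun type \cite{SZ,FSV} for the level sets of finite dimensional sections of $u$, and finally lets the dimension of the sections tend to infinity. The geometric method was extended to other drifts and to quasilinear operators in \cite{CNP,FNP}, and a fractional version of the result in the Wiener space was obtained in \cite{NPS}. The other classical approach to such problems \cite{BCN,AC} applies a Liouville theorem to the quotient of two derivatives of $u$.

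Our argument has two steps. Mehler's formula shows that all directional derivatives of $u$ are fixed points of one positive integral operator. The monotonicity then forces equality in the triangle inequality for the Ornstein-Uhlenbeck semigroup, and letting time tend to infinity we find that no derivative changes sign. The derivatives with zero mean must therefore vanish, and this is the symmetry. We need no second derivatives of $u$, no stability inequality, no division by $[\nabla u,w]$, no strong maximum principle and no finite dimensional sections.

The ingredients are classical. The second step is a form of the Perron-Frobenius argument for the simplicity of a ground state; see \cite[Section XIII.12]{RS}, and \cite{G} for its use in infinite dimensions. Adding a linear term to make $f$ increasing is the usual device of monotone iteration \cite{Sa}. That the derivatives of $u$ are eigenfunctions of the linearized operator is \cite[Lemma 3.2]{CNV}. The work closest in spirit to ours is \cite[Section 4]{FNP}, where this fact is used in $\R^n$ to bound the number of variables of $u$ in terms of its Morse index. An integral identity for translations, similar to \eqref{linear} below, appears in the study of Gaussian noise stability \cite[Section 6]{He}.

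\section{Notation}\label{notation}

This section contains only textbook material on Gaussian measures, for which we refer to \cite{B,N}.

\subsection{The Wiener space}

Let $X$ be a separable Banach space with a nondegenerate centered Gaussian measure $\gamma$, and let $H$ be the Cameron-Martin space, with scalar product $[\cdot,\cdot]$ and norm $|\cdot|$. Then $H$ is dense in $X$, and nonempty open sets have positive measure. We allow $X=H=\R^n$ with the standard Gaussian measure. All Lebesgue and Sobolev spaces are taken with respect to $\gamma$.

To each $k\in H$ corresponds, linearly in $k$, a measurable linear functional $\hat k$ on $X$, which is a centered Gaussian variable of variance $|k|^2$. For $h,k\in H$ we have $\hat h(\cdot+k)=\hat h+[h,k]$ a.e., and the Cameron-Martin formula
\begin{equation}\label{CM}
\int_X\phi(x+k)\,d\gamma(x)=\int_X\phi\,e^{\hat k-|k|^2/2}\,d\gamma
\end{equation}
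holds for $\phi\in L^2(X)$.

\subsection{Cylindrical functions and weak solutions}

Fix an orthonormal basis $(h_j)$ of $H$ with $\hat h_j\in X^*$. Let $\FC$ be the space of functions $\phi(x)=v(y)$, where $y=(\hat h_1(x),\dots,\hat h_m(x))$ for some $m$, and $v$ is smooth and bounded together with each of its derivatives. This space is dense in $L^2(X)$. For such $\phi$ one sets
\[
\nabla\phi=\sum_{j=1}^m\partial_jv(y)\,h_j,\qquad \Dg\phi=\Delta v(y)-\langle y,\nabla v(y)\rangle .
\]
The gradient is closable in $L^2(X)$, the domain of its closure is $W^{1,2}(X)$, and
\begin{equation}\label{parts}
\int_Xu\,\Dg\phi\,d\gamma=-\int_X[\nabla u,\nabla\phi]\,d\gamma\qquad\text{for }u\in W^{1,2}(X),\ \phi\in\FC.
\end{equation}
We write $u_k:=[\nabla u,k]$ for $k\in H$.

We call $u\in L^\infty(X)$ a \emph{weak solution} of \eqref{PDE} if
\begin{equation}\label{weak}
\int_X\big(u\,\Dg\phi+f(u)\,\phi\big)\,d\gamma=0\qquad\text{for all }\phi\in\FC.
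\end{equation}
By \eqref{parts}, this includes the solutions considered in \cite{CNV}. Lemma \ref{lemlinear} shows that a weak solution belongs to $W^{1,2}(X)$, so that \eqref{mono} is meaningful.

We shall use two rules of calculus for $u\in W^{1,2}(X)$. First, if $g:\R\to\R$ is Lipschitz and $g'\ge1$ a.e., then $g(u)\in W^{1,2}(X)$ and
\begin{equation}\label{chain}
\nabla g(u)=a\,\nabla u\qquad\text{for some }a\in L^\infty(X),\ a\ge1.
\end{equation}
Indeed, one applies the chain rule to mollifications $g_i$ of $g$, takes for $a$ a weak$^*$ limit point of $g_i'(u)$, and uses that the graph of $\nabla$ is weakly closed (see \cite[Proposition 1.2.4]{N}). Second,
\begin{equation}\label{shift}
\|u(\cdot+k)-u\|_{L^1}\le e^{|k|^2/2}\,\|u_k\|_{L^2}\qquad\text{for }k\in H.
\end{equation}
For $u\in\FC$ this follows from $u(x+k)-u(x)=\int_0^1u_k(x+sk)\,ds$, \eqref{CM} and the Cauchy-Schwarz inequality. The general case follows by density.

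\subsection{The Ornstein-Uhlenbeck semigroup}

Mehler's formula
\[
P_t\phi(x):=\int_X\phi\big(e^{-t}x+\sqrt{1-e^{-2t}}\,y\big)\,d\gamma(y)
\]
defines a strongly continuous semigroup of self-adjoint contractions of $L^2(X)$. For every $\phi\in L^2(X)$ we have
\begin{equation}\label{Pt}
|P_t\phi|\le P_t|\phi|,\qquad P_t\phi\to\int_X\phi\,d\gamma\quad\text{in $L^2(X)$ as }t\to+\infty.
\end{equation}
For $\phi\in\FC$, differentiating the formula gives $\partial_tP_t\phi=\Dg P_t\phi$ and $(P_t\phi)_k=e^{-t}P_t(\phi_k)$. Hence, for $\lambda>0$, the bounded self-adjoint operator
\[
R_\lambda:=\int_0^\infty e^{-\lambda t}P_t\,dt,
\]
which maps $\FC$ into itself, satisfies
\begin{equation}\label{res}
(\lambda-\Dg)R_\lambda\phi=\phi,\qquad (R_\lambda\phi)_k=R_{\lambda+1}(\phi_k).
\end{equation}
Multiplying the first identity by $R_\lambda\phi$ and using \eqref{parts}, we get $\|\nabla R_\lambda\phi\|_{L^2}^2\le\|\phi\|_{L^2}^2/\lambda$. By density, $R_\lambda$ is bounded from $L^2(X)$ to $W^{1,2}(X)$, and the second identity in \eqref{res} holds for all $\phi\in W^{1,2}(X)$.

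\section{Proof of Theorems \ref{finite} and \ref{main}}

From now on $f$ is locally Lipschitz.

\subsection{The linearized equation in integral form}

We invert the operator first, and differentiate afterwards.

\begin{lemma}\label{lemlinear}
Let $u\in L^\infty(X)$ be a weak solution of \eqref{PDE}. Then $u\in W^{1,2}(X)$, and there are $\lambda>0$ and $a\in L^\infty(X)$, $a\ge1$, such that
\begin{equation}\label{linear}
u_k=R_{\lambda+1}(a\,u_k)\qquad\text{for all }k\in H.
\end{equation}
\end{lemma}

\begin{proof}
Since $u$ is bounded, we may take $f$ globally Lipschitz. Choose $\lambda>0$ so large that $g(s):=f(s)+\lambda s$ satisfies $g'\ge1$ a.e. For $\phi\in\FC$, using \eqref{res} and then \eqref{weak} with test function $R_\lambda\phi$, we find
\[
\int_Xu\,\phi\,d\gamma=\int_Xu\,(\lambda-\Dg)R_\lambda\phi\,d\gamma=\int_Xg(u)\,R_\lambda\phi\,d\gamma .
\]
As $R_\lambda$ is self-adjoint, this says that
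\begin{equation}\label{fixed}
u=R_\lambda\, g(u).
\end{equation}
In particular $u\in W^{1,2}(X)$. Differentiating \eqref{fixed} by means of \eqref{res} and \eqref{chain} gives \eqref{linear}.
\end{proof}

\subsection{A sign property implied by the monotonicity}

The next lemma is the heart of the proof.

\begin{lemma}\label{lemsign}
Let $u\in L^\infty(X)$ be a weak solution of \eqref{PDE} satisfying \eqref{mono}. Then, for each $k\in H$, either $u_k\ge0$ a.e.\ or $u_k\le0$ a.e.
\end{lemma}

\begin{proof}
Let $p:=a\,u_w\ge0$ and $q:=a\,u_k$, so that $u_w\,|q|=p\,|u_k|$. By \eqref{linear} and the self-adjointness of $R_{\lambda+1}$,
\[
\int_Xp\,R_{\lambda+1}|q|\,d\gamma=\int_Xu_w\,|q|\,d\gamma=\int_Xp\,|u_k|\,d\gamma=\int_Xp\,|R_{\lambda+1}q|\,d\gamma .
\]
Since $|R_{\lambda+1}q|\le\int_0^\infty e^{-(\lambda+1)t}|P_tq|\,dt$, it follows that
\[
\int_0^\infty e^{-(\lambda+1)t}D(t)\,dt\le0,\qquad\text{where}\quad D(t):=\int_Xp\,\big(P_t|q|-|P_tq|\big)\,d\gamma .
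\]
The function $D$ is continuous and nonnegative, so it vanishes identically. Letting $t\to+\infty$ and using \eqref{Pt}, we obtain
\[
\left(\int_Xp\,d\gamma\right)\left(\int_X|q|\,d\gamma-\Big|\int_Xq\,d\gamma\Big|\right)=0 .
\]
The first factor is positive by \eqref{mono}. Hence $q$ does not change sign, and neither does $u_k=q/a$.
\end{proof}

\subsection{A symmetry result}

The direction of $u$ is now identified by its mean gradient.

\begin{proposition}\label{sym}
Let $u\in L^\infty(X)$ be a weak solution of \eqref{PDE} satisfying \eqref{mono}. Then there is a unit vector $h\in H$, with $[h,w]>0$, such that $u(\cdot+k)=u$ a.e.\ for every $k$ in $h^\perp:=\{k\in H:[h,k]=0\}$.
\end{proposition}

\begin{proof}
By \eqref{mono}, the vector $b:=\int_X\nabla u\,d\gamma\in H$ satisfies $[b,w]>0$. Let $h:=b/|b|$. If $k\in h^\perp$, then $u_k$ has mean $[b,k]=0$. Thus $u_k=0$ a.e.\ by Lemma \ref{lemsign}, and \eqref{shift} gives the claim.
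\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $h$ be as in Proposition \ref{sym}, and let $Y$ be the closure of $h^\perp$ in $X$. Since $u$ is continuous and $\gamma$ has full support,
\[
u(x+y)=u(x)\qquad\text{for all }x\in X,\ y\in Y.
\]
The subspace $Y+\R h$ is closed and contains $H$, so it equals $X$. On the other hand $Y\ne X$, because $u$ is not constant. Hence $Y$ is a closed hyperplane not containing $h$, that is, $Y=\ker\omega$ for some $\omega\in X^*$ with $\langle\omega,h\rangle=1$. For every $x\in X$ we have $x-\langle\omega,x\rangle h\in Y$, and so $u(x)=U(\langle\omega,x\rangle)$ with $U(t):=u(th)$. \qed

\subsection{Proof of Theorem \ref{finite}}

Take $X=H=\R^n$, and fix $\eta\in C_c^\infty(\R^n)$ equal to $1$ near the origin. Given $\phi\in\FC$ and $\varepsilon\in(0,1)$, two integrations by parts show that \eqref{weak} holds for $\phi^\varepsilon(x):=\eta(\varepsilon x)\phi(x)$. Since $|\Dg\phi^\varepsilon|\le C(1+|x|)$ uniformly in $\varepsilon$, dominated convergence gives \eqref{weak} for $\phi$. So $u$ is a weak solution. Its Sobolev gradient is its distributional gradient, hence the classical one, and Theorem \ref{main} applies. \qed

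\begin{remark}
The condition $[\nabla u,w]\not\equiv0$ in \eqref{mono} cannot be dropped. The function $u(x)=(1+x_1^2+x_2^2)^{-1}$ solves \eqref{ou} in $\R^3$ with $f(s)=8s^3-2s^2-2s$ and has $\partial_3u=0$, but it is not one-dimensional.
\end{remark}

\section{Discontinuous solutions}\label{disc}

In infinite dimensions a weak solution need not be continuous. Examples are the functions $U(\hat h)$, where $h\in H$ is a unit vector with $\hat h\notin X^*$ and $U$ is a bounded solution of
\begin{equation}\label{ode}
U''-t\,U'+f(U)=0,\qquad U'>0\qquad\text{in }\R .
\end{equation}
It is asked in \cite{CNV} whether all bounded monotone weak solutions have the form $U(\hat h)$. Since Proposition \ref{sym} does not require continuity, we can show that they do.

\begin{proposition}
Let $u\in L^\infty(X)$ be a weak solution of \eqref{PDE} satisfying \eqref{mono}. Then $u=U(\hat h)$ a.e., for some unit vector $h\in H$ and some bounded solution $U\in C^2(\R)$ of \eqref{ode}.
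\end{proposition}

\begin{proof}
Let $h$ be as in Proposition \ref{sym}, let $U(\hat h)$ be the conditional expectation of $u$ given $\hat h$, and set $v:=u-U(\hat h)$. For $s\in\R$ and $k\in h^\perp$, the function $v\,e^{s\hat h}$ has zero mean and is a.e.\ invariant under translation by $k$. So \eqref{CM} gives
\[
\int_Xv\,e^{s\hat h+\hat k}\,d\gamma=e^{|k|^2/2}\int_Xv\,e^{s\hat h}\,d\gamma=0 .
\]
The functions $e^{\hat\ell}$, $\ell\in H$, span a dense subspace of $L^2(X)$ \cite[Lemma 1.1.2]{N}. Hence $v=0$.

By Mehler's formula, $P_t$ acts on functions of $\hat h$ as the one-dimensional semigroup. Thus \eqref{fixed} becomes $U=R_\lambda\,g(U)$ on $\R$. It follows that $U\in W^{1,2}(\R,\gamma)$ solves the equation in \eqref{ode} in the sense of distributions, and so has a $C^2$ representative. Since $u_w=U'(\hat h)\,[h,w]$ and $[h,w]>0$, condition \eqref{mono} shows that $U'\ge0$ and that $U$ is not constant. If $U'(t_0)=0$, then $t_0$ minimizes $U'$, so that $U''(t_0)=0$ and $f(U(t_0))=0$. Uniqueness for the Cauchy problem would then make $U$ constant. Therefore $U'>0$.
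\end{proof}

\end{document}
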